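\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}

\begin{document}

\title{Lifting automorphisms in soluble varieties of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relatively free Lie algebra of finite rank can have automorphisms which are not induced by automorphisms of the free Lie algebra. We show that in a soluble variety this never happens in infinite rank. More precisely, if $L$ is a free Lie algebra of any infinite rank over any commutative ring, and $V$ is a fully invariant ideal with $L/V$ soluble, then $\Aut(L)\to\Aut(L/V)$ is onto. The proof gives a Jacobian criterion as well: finitely many elements of $L/V$ lift to part of a free generating set of $L$ exactly when their matrix of Fox derivatives has a right inverse. Finally, we use the trace of the Fox Jacobian to show that an automorphism moving a single generator may have no lift moving only finitely many.
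\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a finitely generated free group are known from the work of Nielsen, and those of a finitely generated free Lie algebra over a field from the work of Cohn \cite{Cohn}. The free objects of a smaller variety are harder to understand, because they acquire new automorphisms. Many of these are detected by the trace of a matrix of Fox derivatives \cite{BGLM,BD,Sh}. They appear in free nilpotent and free soluble groups and Lie algebras, and even the metabelian Lie case is still under study \cite{KR,U26}.

The \emph{lifting problem} asks for which varieties the new automorphisms disappear when the rank is infinite. For groups, Gawron and Maced\'onska \cite{GM} found that every automorphism lifts in nilpotency class three, and Bryant and Maced\'onska \cite{BMa} extended this to all nilpotent varieties. Bryant and Groves proved the same for free metabelian groups \cite{BGr2}, and gave non-soluble varieties in which it is false \cite{BGr1}. Nilpotent-by-abelian varieties were treated by Bryant and Gupta \cite{BGu} and by Bryant and Roman'kov \cite{BR2}, who also studied relatively free algebras of infinite rank \cite{BR1}. We know of no earlier result, for groups or for Lie algebras, which reaches the free soluble objects of derived length three. At that length the ring which acts on the last term of the derived series stops being commutative or noetherian.

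In this paper we solve the lifting problem for all soluble varieties of Lie algebras. We prove that \emph{every automorphism of a soluble relatively free Lie algebra of infinite rank is induced by an automorphism of the free Lie algebra} (Theorem~\ref{main}). The coefficient ring is an arbitrary commutative ring, so Lie rings are included. The identities of the variety need not be homogeneous, and the rank need not be countable. The main step concerns finite systems of elements. We show that a system whose Fox Jacobian is right invertible can be carried to a system of generators by finitely many elementary automorphisms (Theorem~\ref{finite}). A Jacobian criterion for primitivity in free metabelian Lie algebras goes back to Umirbaev \cite{U93}.

Parts of the outline are familiar. The reduction to finite systems is the finitary lifting property of \cite{BMa,BGr2}. Successive approximation by elementary automorphisms is standard, see for example \cite{An}. The plan of first reaching a deep congruence level and then removing the error exactly is used over commutative rings by Bachmuth and Mochizuki \cite{BM} and, with extra variables, by Berson, van den Essen and Wright \cite{BEW}. What we need is a substitute for commutativity. The next to last term of the derived series generates a commutative subring of the acting ring, and the whole ring behaves like a ring of differential operators over it. We keep track of degrees during the approximation, so that the error ends up in a high power of an ideal whose generators have bounded degree. The error can then be absorbed by auxiliary generators, which we attach one at a time.

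In the last section we return to the trace. It still obstructs lifts which move finitely many generators, so the infinite process in our proof cannot be avoided. We also point out the step which fails for groups. The lifting problem for free soluble groups of derived length at least three is not settled here.

\section{Background and definitions}

\subsection{Varieties and elementary automorphisms}
Let $K$ be a commutative ring with $1$, and let $X$ be an infinite set, whose elements we call \emph{letters}. Let $L$ be the free Lie algebra and $T$ the free associative algebra on $X$ over $K$. For $Y\subset L$ we write $L(Y)$ for the subalgebra generated by $Y$. The adjoint action makes $L$ and its quotients into $T$--modules, and we denote this action by a dot. Thus $ab\cdot u=[a,[b,u]]$ for $a,b,u\in L$. An element of a quotient of $T$ has \emph{degree at most $c$} if it is the image of a linear combination of words of length at most $c$.

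The derived series is $L^{(0)}=L$, $L^{(j+1)}=[L^{(j)},L^{(j)}]$. A \emph{$0$--monomial} is a letter or an iterated bracket of letters, and a \emph{$(j+1)$--monomial} is the bracket of two $j$--monomials. The $j$--monomials are homogeneous and span the ideal $L^{(j)}$.

A variety of Lie algebras corresponds to a \emph{fully invariant} ideal $V\subset L$, that is, an ideal preserved by all endomorphisms. The relatively free algebra is $S=L/V$, and every homomorphism $L\to S$ kills $V$. The variety is \emph{soluble} if $V\supset L^{(d)}$ for some $d$. We use the same symbol for an element or an automorphism of $L$ and for the one it induces on $S$.

An \emph{elementary automorphism} of $L$ sends one letter $x$ to $x+f$, with $f\in L(X\setminus\{x\})$, and fixes the other letters. Throughout, $C$ denotes a subset of $X$ with infinite complement. Let $E_C$ be the group generated by the elementary automorphisms with $x\notin C$. It fixes $C$ pointwise. For $v,v'\in S$ we write $v\sim v'$ if they are in the same $E_C$--orbit.

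\subsection{Fox derivatives}
Let $U$ be a quotient algebra of $T$. A \emph{Fox derivation} is a linear map $\xi\colon L\to U$ such that
$$\xi([a,b])=a\,\xi(b)-b\,\xi(a).$$
Such a map is the same thing as a splitting homomorphism $L\to U\rtimes L$, where the left module $U$ is regarded as an abelian Lie algebra. Its values on $X$ may therefore be chosen freely, and they determine it. The Fox derivations form a right $U$--module. The \emph{Fox derivative} $\partial_x$ is the one with $\partial_xy=\delta_{xy}$ for $y\in X$, and in general
$$\xi(u)=\sum_{x\in X}(\partial_xu)\,\xi(x).$$
For instance, the natural map $L\to T$ is a Fox derivation, so $u=\sum_x(\partial_xu)x$ in $T$. Each $\partial_x$ lowers degree by one.

\begin{lemma}\label{taylor}
Let $M$ be an abelian ideal of $S$, and let $\sigma,\sigma'\colon L\to S$ be homomorphisms with $m_x=\sigma'(x)-\sigma(x)\in M$ for all $x\in X$. Then
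$$\sigma'(u)=\sigma(u)+\sum_x\sigma(\partial_xu)\cdot m_x\qquad(u\in L),$$
where $\sigma(\lambda)$ denotes the action of $\lambda\in T$ through $\operatorname{ad}\circ\,\sigma$.
\end{lemma}

\begin{proof}
Since $[M,M]=0$, the right side defines a homomorphism $L\to S$. It agrees with $\sigma'$ on $X$.
\end{proof}

\subsection{Unimodular systems}
Let $I_V$ be the two-sided ideal of $T$ generated by the elements $\sigma(\partial_xv)$, where $v\in V$, $x\in X$ and $\sigma\in\End(L)$. Put $U_V=T/I_V$. This is the usual enveloping algebra of $S$ relative to its variety. Every Fox derivation with values in $U_V$, or in a quotient of $U_V$, kills $V$ and so is defined on $S$.

\begin{definition}
A system $w_1,\dots,w_k\in S$ is \emph{unimodular over $C$} if there are Fox derivations $\xi_1,\dots,\xi_k$ with values in $U_V$ which vanish on $C$ and satisfy $\xi_j(w_i)=\delta_{ij}$. Equivalently, the matrix $(\partial_xw_i)$, with columns indexed by $x\in X\setminus C$, has a right inverse over $U_V$.
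\end{definition}

Distinct letters outside $C$ form a unimodular system over $C$.

\begin{lemma}\label{basic}
{\rm(a)} An automorphism of $S$ which fixes $C$ pointwise preserves unimodularity over $C$.

{\rm(b)} The ideal $I_V$ annihilates every abelian ideal of $S$.
\end{lemma}

\begin{proof}
(a) The ideal $I_V$ is preserved by $\End(L)$, and it contains the image of $V$ because $v=\sum(\partial_xv)x$. Hence the action of $\End(L)$ on $U_V$ factors through $\End(S)$. In particular $\Aut(S)$ acts on $U_V$. If the $\xi_j$ show that $w_1,\dots,w_k$ is unimodular, then the Fox derivations $\theta\xi_j\theta^{-1}$ do so for $\theta w_1,\dots,\theta w_k$.

(b) Let $m$ lie in an abelian ideal. Given $\sigma\colon L\to S$, let $\sigma'$ send $x$ to $\sigma(x)+m$ and agree with $\sigma$ on the other letters. Both maps kill $V$, so Lemma~\ref{taylor} gives $\sigma(\partial_xv)\cdot m=0$ for $v\in V$.
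\end{proof}

\section{Polarization}\label{pol}

In this section we describe the basic move by which an element of $S$ can be changed within its $E_C$--orbit.

The following notation is in force until the end of Section~\ref{abs}. We assume that $V\supset L^{(e+1)}$ for some $e\geq1$. We put $R=L^{(e)}$, and let $M$ be the image of $R$ in $S$. It is an abelian ideal, preserved by all automorphisms. Let $U$ be the image of $T$ in $\End_K(M)$. By Lemma~\ref{basic} it is a quotient of $U_V$. All Fox derivations now take values in $U$. Since $R$ maps to zero in $U$, they satisfy
\begin{equation}\label{linear}
\xi(\lambda\cdot r)=\lambda\,\xi(r)\qquad(\lambda\in T,\ r\in R).
\end{equation}

Let $Y$ be a finite set of letters. A \emph{$Y$--transversal} is a set
$$B=\{z_1+y_1,\dots,z_p+y_p\},$$
where the $z_i$ are distinct letters outside $C\cup Y$ and each $y_i$ belongs to $Y\cup\{0\}$. We let $\gamma_B\in E_C$ be the automorphism which sends each $z_i$ to $z_i+y_i$ and fixes the other letters.

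Suppose that $f=f(y_1,\dots,y_p)$ is a Lie monomial or an associative word, whose letters $y_i\in Y$ are listed with repetitions, so that $f$ is multilinear in its $p$ arguments. Choose distinct letters $z_1,\dots,z_p$ outside $C\cup Y$. Substituting $y_i=(z_i+y_i)-z_i$ gives
$$f=\sum_{\epsilon\in\{0,1\}^p}\pm f(z_1+\epsilon_1y_1,\dots,z_p+\epsilon_py_p).$$
We call this \emph{polarizing} $f$, and we call the summands, taken with their signs, the \emph{pieces} of $f$. Each piece has the same degree as $f$ and is an expression in the elements of a $Y$--transversal. The pieces of a $j$--monomial lie in $L^{(j)}$.

\begin{lemma}\label{move}
Let $B$ be a $Y$--transversal and let $v\in S$. Suppose that some Fox derivation $\xi$ vanishes on $C\cup B$ and has $\xi(v)=1$. Then $v\sim v+\lambda\cdot r$ for all $\lambda\in U$ and $r\in R\cap L(B)$.
\end{lemma}

\begin{proof}
After applying $\gamma_B^{-1}$ and replacing $\xi$ by $\gamma_B^{-1}\xi\gamma_B$, we may assume that $B$ consists of letters. Let $Y'$ be a finite set containing $B$ and the letters of a preimage of $v$. By Lemma~\ref{taylor} it is enough to find $\phi\in E_C$ such that, in $S$,
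\begin{equation}\label{want}
\phi(y)=y+\xi(y)\lambda\cdot r\qquad(y\in Y').
\end{equation}

For $y\in Y'\setminus(C\cup B)$, write $\xi(y)\lambda$ as a linear combination of words. Let $Y''\supset Y'$ be a finite set containing all their letters, and polarize them. This writes $\xi(y)\lambda$ as a sum of elements $\mu\in T$, each a scalar multiple of a product of elements of some $Y''$--transversal $B'$. Neither $\gamma_{B'}^{-1}(\mu)$ nor $r$ involves $y$, so $y\mapsto y+\gamma_{B'}^{-1}(\mu)\cdot r$ is an elementary automorphism. Its conjugate by $\gamma_{B'}$ is an element $\phi_{y,\mu}\in E_C$ which sends $y$ to $y+\mu\cdot r$ and fixes the other letters of $Y''$.

Each $\phi_{y,\mu}$ fixes $r$ and is the identity modulo $R$. It therefore fixes every element of $U\cdot r\subset S$. It follows that the product of all the $\phi_{y,\mu}$ satisfies \eqref{want}.
\end{proof}

\section{Approximation with bounded degrees}\label{app}

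In this section we move a unimodular element of $x+M$ close to the letter $x$. Closeness is measured by ideals in a commutative subring of $U$.

Let $A\subset U$ be the unital subalgebra generated by the image of $L^{(e-1)}$. It is commutative, because $R$ maps to zero in $U$. For an ideal $\fc$ of $A$ we consider the right ideals $\fc^nU$ of $U$, with the convention that $\fc^n=A$ for $n\leq0$. Call $q\in U$ \emph{$\fc$--contracting} if $q\,\fc^nU\subset\fc^{n+1}U$ for all $n\geq0$. A sum of $\fc$--contracting elements is $\fc$--contracting, and if $q$ is $\fc$--contracting then $q^n\in\fc^nU$ for all $n$.

\begin{lemma}\label{local}
If $\mu\in U$ has degree at most $c$, then $\mu\,\fc^nU\subset\fc^{n-c}U$ for all $n$. Consequently $\rho\mu$ is $\fc$--contracting for every $\rho\in\fc^{c+1}$.
\end{lemma}

\begin{proof}
Since $L^{(e-1)}$ is an ideal, commutation with a letter $y$ is a derivation of $A$. It carries $\fc^n$ into $\fc^{n-1}$, so $y\,\fc^n\subset\fc^ny+\fc^{n-1}$. Now apply this to each letter of each word in $\mu$.
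\end{proof}

The important point in the next statement is that $c$ does not depend on $n$.

\begin{proposition}\label{approx}
Let $x\in X\setminus C$, and let $w\in x+M$ be unimodular over $C$. There is an integer $c\geq1$ with the following property. For every $n\geq1$ there are an element $m\in M$, a Fox derivation $\xi$ vanishing on $C$, and an ideal $\fb\subset A$ generated by finitely many $(e-1)$--monomials of degree at most $c$, such that
$$w\sim x+m,\qquad m\in\fb^nM,\qquad \xi(x+m)=1,$$
and $\xi(y)-\delta_{xy}\in\fb^nU$ for all $y\in X$.
\end{proposition}

\begin{proof}
Choose $D\geq1$ so that $w-x$ is a linear combination of $e$--monomials of degree at most $D$. We will show that $c=2D+2$ works.

By a \emph{$j$--word} we mean a product $\mu_0b_1\mu_1\cdots b_j\mu_j\in T$, where the $b_i$ are $(e-1)$--monomials and the $\mu_i$ are words in the letters. For $k\geq1$ define submodules $U_k\subset U$ and $M_k\subset M$ over $K$ as follows.
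\begin{itemize}
\item $U_k$ is spanned by the $j$--words of degree at most $Dj$, for all $j\geq k$.
\item $M_k$ is spanned by the elements $\omega\cdot r$ of degree at most $Dj$, where $\omega$ is a $(j-1)$--word and $r$ is an $e$--monomial, for all $j\geq k$.
\end{itemize}
Then $w-x\in M_1$, and
$$U_kU_l\subset U_{k+l},\qquad U_kM_l\subset M_{k+l},\qquad \partial_yM_k\subset U_k.$$
For the last inclusion, write $r=[b,b']$ with $b$ and $b'$ both $(e-1)$--monomials. By \eqref{linear} we have $\partial_y(\omega\cdot r)=\omega b\,\partial_yb'-\omega b'\,\partial_yb$.

We first show that the orbit of $w$ meets $x+M_k$ for every $k$. Let $G_k$ be the set of $\phi\in E_C$ such that $\phi(y)-y\in M_k$ for every letter $y$. For $\phi\in G_k$ and $m\in M_k$, Lemma~\ref{taylor} gives
\begin{equation}\label{second}
\phi(m)-m=\sum_y\partial_ym\cdot(\phi(y)-y)\in M_{2k}\subset M_{k+1}.
\end{equation}
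Hence $G_k$ is closed under composition, and the map $G_k\to M_k/M_{k+1}$ given by $\phi\mapsto\phi(x)-x$ takes products to sums.

This map is onto. Indeed, a spanning element $\omega\cdot r$ of $M_k$ is a Lie monomial. Polarize it, using a set $Y$ which contains $x$ and its letters. Let $f\in L(B)$ be a scalar multiple of one of the pieces. Expanding $f$ gives monomials of the same shape as $\omega\cdot r$, so $f\in M_k$. Conjugate the elementary automorphism $x\mapsto x+\gamma_B^{-1}(f)$ by $\gamma_B$. The result sends $x$ to $x+f$, sends $z$ to $z-f$ whenever $z+x\in B$, and fixes all other letters. So it lies in $G_k$ and maps to $f$.

Now suppose that $w\sim x+m$ with $m\in M_k$. Choose $\phi\in G_k$ with $\phi(x)-x\equiv-m$ modulo $M_{k+1}$. Then $\phi(x+m)\in x+M_{k+1}$ by \eqref{second}, which completes the induction.

Given $n$, take $k>\max(2n,D)$ and $m\in M_k$ with $w\sim x+m$. By Lemma~\ref{basic} there is a Fox derivation $\eta$ with $\eta(C)=0$ and $\eta(x+m)=1$. We may assume that $\eta$ vanishes on all but finitely many letters. Let $l\geq1$ bound the degrees of its values on letters. Put $a=-\partial_xm\in U_k$ and
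$$\xi=\partial_x\,(1+a+\dots+a^{l-1})+\eta\,a^l,$$
using the right module structure on Fox derivations. Then $\xi(C)=0$ and
$$\xi(x+m)=(1-a)(1+a+\dots+a^{l-1})+a^l=1.$$

Call a $j$--word \emph{short} if $j\geq2n$ and its degree is at most $(D+1)j$. Each $\xi(y)-\delta_{xy}$ is a linear combination of short words. For the term $\eta(y)a^l$ this holds because $a^l\in U_{kl}$ and $Dj+l\leq(D+1)j$ when $j\geq kl$. Similarly $m$ is a linear combination of elements $\omega\cdot r$ with $\omega$ short, since $D(j+1)\leq(D+1)j$ when $j\geq k-1$.

In each of these finitely many short words, move the letters of the $\mu_i$ to the right by the rule $yb=by+[y,b]$. The result is a linear combination of products $b_1\cdots b_j\mu$ of the same degree, in which the $b_i$ are $(e-1)$--monomials. At least $j/2\geq n$ of the $b_i$ have degree at most $2(D+1)=c$. Let $\fb$ be generated by all the $b_i$ of degree at most $c$ which occur. Since $A$ is commutative, each of the products lies in $\fb^nU$, as required.
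\end{proof}

\section{Absorbing the error}\label{abs}

In this section we remove the error $m$ left by Proposition~\ref{approx}. A term $\tau\cdot z$, where $z$ is a letter occurring nowhere else, can absorb an error $\tau\cdot m'$ through the substitution $z\mapsto z+m'$. We will show that the same large collection of such terms can be added both to $x+m$ and to $x$.

\begin{proposition}\label{absorb}
Let $x\in X\setminus C$. Let $\fb\subset A$ be generated by $(e-1)$--monomials $b_1,\dots,b_h$ of degree at most $c$, and put $n=2c+3$. Suppose that $m\in\fb^nM$, and that there is a Fox derivation $\xi$ with $\xi(C)=0$, $\xi(x+m)=1$ and $\xi(y)-\delta_{xy}\in\fb^nU$ for all $y\in X$. Then $x+m\sim x$.
\end{proposition}

\begin{proof}
We may assume that $h\geq1$. Write $m$ as a sum of elements $b_{i_1}\cdots b_{i_n}\cdot m'$ with $m'\in R$. Let $Y$ be a finite set containing $x$ and the letters of all the $b_i$ and all the $m'$. Let $(v,\zeta)$ stand for either of the pairs $(x+m,\xi)$ and $(x,\partial_x)$. In both cases $v$ is in the image of $L(Y)$, and
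$$\zeta(C)=0,\qquad\zeta(v)=1,\qquad\zeta(y)-\delta_{xy}\in\fb^nU\quad(y\in Y).$$
Let $l\geq0$ bound the degrees of the $\zeta(y)$, for $y\in Y$ and for both pairs.

For a $Y$--transversal $B=\{z_i+y_i\}$, let $\zeta_B$ be the Fox derivation which agrees with $\zeta$ on $Y$, sends $z_i$ to $-\zeta(y_i)$, and kills all other letters. Then $\zeta_B$ vanishes on $C\cup B$, and $\zeta_B(v)=1$.

\smallskip
\emph{The terms to be added.}
Polarize each of $b_1,\dots,b_h$ twice, using $2h$ disjoint sets of letters outside $C\cup Y$. Let $\beta_1,\dots,\beta_g$ be the pieces from the first polarizations, and $\beta'_1,\dots,\beta'_g$ those from the second. They lie in $L^{(e-1)}$ and have degree at most $c$. For all $i$ and $j$ there is a $Y$--transversal $B$ with $\beta_i,\beta'_j\in L(B)$.

Put $N=2c+l+3$ and $P=gN+n$. We form a list $\tau_1,\dots,\tau_t$ of elements of $T$, in blocks.
\begin{itemize}
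\item The \emph{initial block} is $\beta_1^N,\dots,\beta_g^N$.
\item It is followed by \emph{block $p$}, for $p=P-1,P-2,\dots,n$ in this order. Block $p$ consists of all products $\rho\,\beta_i\beta'_j$, where $\rho$ is a product of $p-2$ factors from $b_1,\dots,b_h$.
\end{itemize}
Choose distinct letters $u_1,\dots,u_t$ outside $C\cup Y$ which were not used in the polarizations, and put $s_i=\tau_i\cdot u_i$. Separating the last two factors of $\tau_i$ from the others, we write
$$s_i=\rho_i\cdot r_i,\qquad r_i=[\beta,[\beta',u_i]],$$
where $\tau_i=\rho_i\beta\beta'$, with $\beta=\beta'$ in the initial block. Both $\beta$ and $[\beta',u_i]$ lie in $L^{(e-1)}$, so $r_i\in R$. It has degree at most $2c+1$. It lies in $L(B_i)$ for a $Y$--transversal $B_i$ which contains $u_i$ and involves no other $u_j$.

Let $\fj_i$ be the right ideal $\tau_1U+\dots+\tau_iU$. For $i\leq g$ let $\fc_i$ be the ideal of $A$ generated by $\beta_1,\dots,\beta_i$, and put $\fc=\fc_g$. Then $\fb\subset\fc$, and
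\begin{equation}\label{powers}
\fc_i^{\,iN}U\subset\fj_i\qquad(1\leq i\leq g).
\end{equation}
In particular $\fb^PU\subset\fj_g$. Moreover, every product of $p$ factors from $b_1,\dots,b_h$ is a sum of members of block $p$. Therefore
\begin{equation}\label{descend}
\fb^{p+1}U\subset\fj_i\qquad\text{whenever $\tau_{i+1}$ is in block $p$.}
\end{equation}

\smallskip
\emph{Adding one term.}
Put $v_i=v+s_1+\dots+s_i$. We claim that $v_i\sim v_{i+1}$ for $0\leq i<t$. Let $B=B_{i+1}$, and consider the right ideal
$$\mathfrak r=\{\eta(v_i):\eta\text{ is a Fox derivation vanishing on }C\cup B\}\subset U.$$
By Lemma~\ref{move} it is enough to show that $1\in\mathfrak r$. For $i=0$ we can take $\eta=\zeta_B$, so let $i\geq1$. For $j\leq i$ we have $\partial_{u_j}v_i=\tau_j$, and hence $\fj_i\subset\mathfrak r$. By \eqref{linear}, $\mathfrak r$ also contains
$$\zeta_B(v_i)=1+q,\qquad q=\sum_{j\leq i}\rho_j\,\zeta_B(r_j).$$
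We will find $q'\in U$ such that $q-q'\in\fj_i$ and some power $(q')^k$ is in $\fj_i$. This suffices, for then $1+q'\in\mathfrak r$ and
$$1=(1+q')\bigl(1-q'+\dots+(-q')^{k-1}\bigr)+(-q')^k\in\mathfrak r.$$

In the formula $\zeta_B(r_j)=\sum_y(\partial_yr_j)\zeta_B(y)$, each $\partial_yr_j$ has degree at most $2c$. Each $\zeta_B(y)$ has degree at most $l$, and is congruent to $0$ or $\pm1$ modulo $\fb^nU$. With Lemma~\ref{local}, this gives two estimates.
\begin{enumerate}
\item[(i)] $\zeta_B(r_j)$ has degree at most $2c+l=N-3$.
\item[(ii)] $\zeta_B(r_j)=\mu_j+\nu_j$, where $\mu_j$ has degree at most $2c$ and $\nu_j\in\fb^{n-2c}U=\fb^3U$.
\end{enumerate}

Suppose first that $\tau_{i+1}$ is in the initial block. For $j\leq i$ we have $\rho_j=\beta_j^{N-2}$. By (i) and Lemma~\ref{local}, $q$ is $\fc_i$--contracting. By \eqref{powers} we may take $q'=q$.

Suppose next that $\tau_{i+1}$ is in block $p$. The terms of $q$ with $j\leq g$ are $\fc$--contracting, for the reason just given. For $g<j\leq i$ we have $\rho_j\in\fb^{p-2}$, and we use (ii). The element $\rho_j\mu_j$ is $\fc$--contracting, since $p-2\geq n-2=2c+1$. The element $\rho_j\nu_j$ lies in $\fb^{p+1}U$, and so in $\fj_i$ by \eqref{descend}. Thus $q$ is congruent modulo $\fj_i$ to a $\fc$--contracting element $q'$, and $(q')^{gN}\in\fj_i$ by \eqref{powers}. This proves the claim.

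\smallskip
\emph{Conclusion.}
The element $s=s_1+\dots+s_t$ is the same for both pairs $(v,\zeta)$, so we have shown that
$$x+m\sim x+m+s\qquad\text{and}\qquad x\sim x+s.$$
Every product $b_{i_1}\cdots b_{i_n}$ is a sum of members of block $n$. Hence $m=\sum_i\tau_i\cdot m_i$ with $m_i\in L(Y)$. The automorphism which sends each $u_i$ to $u_i+m_i$ and fixes the other letters belongs to $E_C$. It fixes $x$ and all the $\tau_i$, so it carries $x+s$ to $x+m+s$. Therefore $x\sim x+m$.
\end{proof}

\section{The lifting theorems}

\subsection{Finite systems}
We now combine the last two sections by induction on the derived length.

\begin{theorem}\label{finite}
Let $V\subset L$ be a fully invariant ideal with $S=L/V$ soluble, and let $C\subset X$ have infinite complement. Let $w_1,\dots,w_k\in S$ be unimodular over $C$, and let $x_1,\dots,x_k$ be distinct letters outside $C$. Then there is $\phi\in E_C$ with $\phi(x_i)=w_i$ in $S$ for all $i$.
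\end{theorem}

\begin{proof}
It is enough to treat $k=1$. Indeed, once $w_1$ has been carried to $x_1$, the images of $w_2,\dots,w_k$ are unimodular over $C\cup\{x_1\}$ by Lemma~\ref{basic}, and we continue with this larger set. So let $w$ be unimodular over $C$ and let $x\notin C$. We prove that $w\sim x$ by induction on an integer $d\geq1$ with $V\supset L^{(d)}$.

If $d=1$, then $S$ is abelian. Every letter $y$ lies in $I_V$, being a Fox derivative of $[y,y']$ for a letter $y'\neq y$. So $U_V$ is a quotient of $K$. Choose $\xi$ with $\xi(C)=0$ and $\xi(w)=1$, and a preimage $\tilde w\in L$ of $w$. Let $z\neq x$ be a letter outside $C$ which does not occur in $\tilde w$. For each letter $y\notin C$ of $\tilde w$, lift $\xi(y)$ to $a_y\in K$. By Lemmas~\ref{taylor} and~\ref{basic}, the substitutions $y\mapsto y+a_yz$ carry $w$ to $w+z$. Then $z\mapsto z-\tilde w+x$ carries this to $z+x$, and $x\mapsto x-z$ carries that to $x$.

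Now let $d\geq2$, and use the notation of Section~\ref{pol} with $e=d-1$. The image of $w$ in $L/(V+L^{(e)})$ is unimodular over $C$. By induction we may therefore assume that $w\in x+M$. Let $c$ be given by Proposition~\ref{approx}, and apply that proposition with $n=2c+3$. Its conclusions are the hypotheses of Proposition~\ref{absorb}, so $w\sim x+m\sim x$.
\end{proof}

Taking $C=\emptyset$ and using Lemma~\ref{basic}, we obtain the Jacobian criterion.

\begin{corollary}
Let $S=L/V$ be soluble of infinite rank. The following are equivalent for $w_1,\dots,w_k\in S$.
\begin{enumerate}
\item They are the images of $k$ distinct letters under an automorphism of $S$.
\item The matrix $(\partial_xw_i)$ has a right inverse over $U_V$.
\item They are the images in $S$ of $k$ distinct members of a free generating set of $L(Y)$, for some finite $Y\subset X$.
\end{enumerate}
\end{corollary}

\subsection{Automorphisms}
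A pointwise limit of automorphisms need not be surjective. We deal with this by the usual back-and-forth device, constructing the lift as a quotient of two limits.

\begin{theorem}\label{main}
Let $L$ be a free Lie algebra of infinite rank over a commutative ring, and let $V$ be a fully invariant ideal with $L/V$ soluble. Then the natural map $\Aut(L)\to\Aut(L/V)$ is surjective.
\end{theorem}

\begin{proof}
Let $\theta\in\Aut(S)$. Suppose first that $\theta$ fixes pointwise a set $C$ whose complement $\{x_1,x_2,\dots\}$ is countably infinite. We construct a lift which also fixes $C$.

Call $(\Phi,\Psi,C')$ \emph{admissible} if $\Phi,\Psi\in E_C$, the set $C'$ is obtained from $C$ by adding finitely many letters, and the automorphism $\alpha=\Phi^{-1}\theta\Psi$ of $S$ fixes $C'$ pointwise. Let $C''$ be obtained by adding finitely many more letters. By Lemma~\ref{basic} and Theorem~\ref{finite}, there are $\chi,\chi'\in E_{C'}$ which agree on $C''$, as automorphisms of $S$, with $\alpha$ and $\alpha^{-1}$ respectively. Then both $(\Phi\chi,\Psi,C'')$ and $(\Phi,\Psi\chi',C'')$ are admissible. Thus we can enlarge $C'$ while keeping whichever of $\Phi$ and $\Psi$ we like, and without changing the other on $L(C')$.

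Start from $(1,1,C)$. At stage $n$, first enlarge the set to contain $x_n$ and the letters of $\Psi^{-1}(x_n)$, keeping $\Psi$. Then enlarge it to contain the letters of $\Phi^{-1}(x_n)$, keeping the current $\Phi$. The values of $\Phi$ and $\Psi$ on each element of $L$ are eventually constant, so they converge to injective endomorphisms $\Phi_\infty$ and $\Psi_\infty$ which fix $C$. By stage $n$, the images of both contain $x_n$. So both are automorphisms. On $S$ we have $\theta\Psi_\infty=\Phi_\infty$, and $\Phi_\infty\Psi_\infty^{-1}$ is the required lift. With $C=\emptyset$, this proves the theorem for countable $X$.

Now let $X=\{x_\alpha:\alpha<\kappa\}$, with $\kappa$ an uncountable cardinal. For $Y\subset X$ let $S(Y)$ be the image of $L(Y)$. It is the quotient of $L(Y)$ by a fully invariant ideal. Call $Y$ \emph{closed} if $\theta$ and $\theta^{-1}$ preserve $S(Y)$. Unions of closed sets are closed, and every countable set lies in a countable closed set. We define closed sets $Y_\alpha$ by starting from $Y_0=\emptyset$ and taking unions at limit ordinals. To obtain $Y_{\alpha+1}$ we add a countable closed set containing $x_\alpha$ and infinitely many letters outside $Y_\alpha$. This is possible since $|Y_\alpha|<\kappa$.

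Suppose that $\Phi_\alpha\in\Aut(L(Y_\alpha))$ lifts the restriction of $\theta$. Extend it to $L(Y_{\alpha+1})$ by fixing the added letters. Then $\Phi_\alpha^{-1}\theta$ is an automorphism of $S(Y_{\alpha+1})$ which fixes $Y_\alpha$. By the first part it has a lift $\chi$ fixing $Y_\alpha$, and we put $\Phi_{\alpha+1}=\Phi_\alpha\chi$. At limit ordinals we take unions. The union of all the $\Phi_\alpha$ is an automorphism of $L$ inducing $\theta$.
\end{proof}

\section{Limits of the method}

\subsection{The trace obstruction}
By Theorem~\ref{finite}, an automorphism of $S$ agrees on any finite set of letters with a product of elementary automorphisms. That product moves some further letters, and in general it has to. The following example is an instance of the trace obstruction of \cite{BGLM,BD}; compare \cite{Sh} for groups. We include the short proof.

\begin{proposition}
Let $K$ be a field and $S=L/L^{(d)}$ with $d\geq3$. Let $r$ be a $(d-1)$--monomial of degree $p=2^{d-1}$ in distinct letters $a_1,\dots,a_p$, and let $x$ and $y$ be two further letters. Then the substitution $x\mapsto x+[y,[r,x]]$, fixing the other letters, is an automorphism of $S$. Each of its lifts to $\Aut(L)$ moves infinitely many letters.
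\end{proposition}

\begin{proof}
Put $f=[y,[r,x]]$. Since $[r,f]\in L^{(d)}$, the substitution fixes $f$ in $S$, and its inverse is $x\mapsto x-f$.

Suppose that a lift $\phi$ moves finitely many letters. Then it restricts to an automorphism of $L(Y)$ for a finite set $Y$ containing $x$, $y$ and the $a_i$. By the chain rule, the Fox Jacobian $J=(\partial_b\phi(a))_{a,b\in Y}$ has a left inverse over $T$. The element $f$ has degree $p+2$, while $L^{(d)}$ lies in degrees at least $2p>p+2$. Hence
$$J=I+J'+(\text{terms of degree greater than }p+1),$$
where $J'$ is homogeneous of degree $p+1$ and has trace $\partial_xf=yr$.

Number the $a_i$ in the order in which they appear in $r$. Map $T$ to the $(p+1)\times(p+1)$ matrices over $K[t]$ by sending $a_i$ to $tE_{i,i+1}$, $y$ to $tE_{p+1,1}$, and all other letters to zero. Then $r$ maps to $t^pE_{1,p+1}$, and the image of $yr$ has trace $t^{p+1}$. The image of $J$ therefore has determinant $1+t^{p+1}+\cdots$. This is not a unit of $K[t]$, a contradiction.
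\end{proof}

\subsection{Groups}
For a soluble group, the analogue of $A$ is generated by the elements $b-1$, with $b$ in the next to last term of the derived series. A group element acts on this ring by an automorphism instead of a derivation:
$$g\,(b-1)^n=(gbg^{-1}-1)^n\,g.$$
The right side need not lie in the right ideal generated by $b-1$, however large $n$ is. So Lemma~\ref{local} fails, and with it the proof of Proposition~\ref{absorb}. We do not know whether every automorphism of a free soluble group of infinite rank and derived length three lifts to the free group.

\end{document}
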